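\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ind}{ind}

\title{Complete permutation monomials of degree $\frac{q^n-1}{q-1}+1$ for arbitrary $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every $n$ and every $q\ge n^2(n-1)^2$ we list explicitly all complete permutation monomials of degree $\frac{q^n-1}{q-1}+1$ over $\F_{q^n}$. This completes the classification that Bartoli, Giulietti, Quoos, and Zini obtained for $n+1$ prime. The list includes a family with dihedral point stabilizer and two sporadic families, with $n=27$ and $n=63$. We show that the condition on $q$ cannot be weakened to $q\ge (n-2)^2/4$. Over prime fields, and under a hypothesis on ramification, we weaken it to $q\ge(n+1)^3$.
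\end{abstract}

{\bf Keywords:} Complete permutation polynomials, exceptional polynomials, monodromy groups.

\section{Introduction}

Let $q$ be a power of a prime $p$. A polynomial $f\in\F_q[x]$ is a \emph{permutation polynomial} (PP) of $\F_q$ if it acts bijectively on $\F_q$, and a \emph{complete permutation polynomial} (CPP) if $f(x)+x$ does too. It is \emph{exceptional} if it permutes infinitely many finite extensions of $\F_q$. Fix $n\ge2$ and put
$$N=n+1,\qquad d=\frac{q^n-1}{q-1}+1 .$$
We ask for which $b\in\F_{q^n}^*$ the monomial $b^{-1}x^d$ is a CPP of $\F_{q^n}$. When such a $b$ exists, $d$ is called a \emph{CPP exponent}.

The values $n=2,3,4,6$ were studied in \cite{BZ,WLHZ,WLHZ2,BGZ}. Bartoli, Giulietti, Quoos, and Zini \cite{BGQZ} reduced the problem for $q>N^4$ to a question on indecomposable exceptional polynomials of degree $N$, and answered it for $N$ prime. They also treated $N=8,9$. For the other powers of $p$, and for $N=p^r(p^r-1)/2$ with $p\le3$, they obtained examples and partial results. Feng, Lin, Wang, and Wang \cite{FLWW} gave further constructions and recorded the case of composite $N$ as open. The difficulty is that the exceptional polynomials of degree $p^r$ have not been classified; see \cite{GZ}.

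We solve the problem for every $n$, under a weaker condition on $q$. For $\pi=\sum a_iT^i\in\F_q[T]$ we write $\pi\circ u=\sum a_iu^{q^i}$.

\begin{theorem}\label{main}
Let $b\in\F_{q^n}^*$ have degree $m$ over $\F_q$. The monomial $b^{-1}x^d$ is a CPP of $\F_{q^n}$ in each of the following cases, where $b$ is given up to a factor in $\F_q^*$. If $q\ge n^2(m-1)^2$, it is a CPP in no other case.
\begin{itemize}
\item[\rm A)] $N$ is a prime not dividing $q(q-1)$, and $b=(\zeta-1)u+(\zeta^{-1}-1)w$, where $\zeta$ is a primitive $N$-th root of unity and one of the following holds:
\begin{itemize}
\item[\rm A1)] $u,w\in\F_q$ are distinct, $q$ generates $(\Z/N)^*$, and $uw=0$ if $N=3$;
\item[\rm A2)] $u\in\F_{q^2}\setminus\F_q$, $w=u^q$, and $-q$ generates $(\Z/N)^*$;
\item[\rm A3)] $u=w=1$, $N\ge5$, and $q$ and $-1$ together generate $(\Z/N)^*$.
\end{itemize}
\item[\rm B)] $N$ is a power of $p$, and one of the following holds:
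\begin{itemize}
\item[\rm B1)] $m>1$ and $b^m\in\F_q$;
\item[\rm B2)] $b=u^j$ or $b=(1+u)^j-1$, with $u\ne0$ and $\pi\circ u=0$. Here $\F_s$ is a common subfield of $\F_q$ and $\F_N$, $j<n$ is a divisor of $s-1$, and $\pi$ is the minimal polynomial over $\F_s$ of a generator of $\F_N^*$;
\item[\rm B3)] $n=63$, $q$ is not a power of $8$, and $b=u^7$, where $u\ne0$, $u^{q^2}+\beta u^q+u=0$, and $\beta^3+\beta+1=0$.
\end{itemize}
\item[\rm C)] $n=27$, $q$ is a power of $2$ but not of $8$, and $b^3+b+1=0$.
\item[\rm D)] $N=s^2$ with $s>2$ and $\F_s\subseteq\F_q$, and $b=u+w$, where $\pi\circ u=0$ and $w^{q-1}=\pi(0)$. Here $\pi$ is the minimal polynomial over $\F_s$ of a generator of $\F_N^*$.
\end{itemize}
\end{theorem}

For fixed $m$ the condition on $q$ is only quadratic in $n$. The proof shows that the formulas above always give elements of $\F_{q^n}^*$. Hence we obtain the following.

\begin{corollary}
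Let $q\ge n^2(n-1)^2$. Then $d$ is a CPP exponent over $\F_{q^n}$ if and only if
\begin{enumerate}[i)]
\item $N$ is a power of $p$, or
\item $N$ is a prime not dividing $q(q-1)$ and $(\Z/N)^*=\langle q,-1\rangle$, or
\item $n=27$ and $q$ is a power of $2$ but not of $8$.
\end{enumerate}
\end{corollary}

We do not need to know all exceptional polynomials of degree $p^r$, because those that occur here have $2$-transitive arithmetic monodromy group. M\"oller \cite{Mo} proved that exceptional polynomials with a $2$-transitive affine group belong to known families. Section \ref{sec:affine} proves the case of his result that we use, together with the ramification data that we need. The exceptional polynomials behind Theorem \ref{main} are therefore not new. They are the Dickson polynomials for A), the sublinearized polynomials \cite{Co90} for B), M\"uller's polynomial of degree $28$ \cite{Mu} for C), and polynomials with dihedral point stabilizer, as found by Guralnick, M\"uller, and Zieve \cite{GM,Z13}, for D). What is new is the determination of all coefficients $b$ for all $n$, and the results on the range of $q$. Through \cite{FGS} and \cite{Li}, the proof depends on the classification of finite simple groups.

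Section \ref{sec:prel} reduces Theorem \ref{main} to Theorems \ref{thA}, \ref{thB}, \ref{thC}, and \ref{thD}, which are proved in Sections \ref{sec:A}--\ref{sec:D}. Section \ref{sec:small} concerns smaller fields. There we construct CPPs outside the list with $q=(n-2)^2/4$, and prove a cubic bound for prime $q$ under a hypothesis on ramification. The optimal exponent of $n$ in the condition on $q$ thus lies between $2$ and $4$; we do not determine it.

\section{Preliminaries}\label{sec:prel}

Let $K$ be the algebraic closure of $\F_q$ and $\mu_j$ the group of $j$-th roots of unity in $K$. Two polynomials are \emph{equivalent} if they differ by composition, on both sides, with linear polynomials over $K$. Let $M$ be the minimal polynomial of $b$ over $\F_q$, let $k=n/m$, and put
$$g(x)=g_b(x)=x\prod_{i=0}^{n-1}(x-b^{q^i})=xM(x)^k .$$
We use the following criterion \cite{Z09}: for $e\mid q-1$ and $h\in\F_q[x]$,
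\begin{equation}\label{crit}
xh(x^e)\text{ permutes }\F_q\iff xh(x)^e\text{ permutes }\mu_{(q-1)/e}.
\end{equation}
Applied over $\F_{q^n}$ with $e=d-1$, it shows that $x^d+bx$ permutes $\F_{q^n}$ if and only if $g(-x)$ permutes $\F_q$. Also $\gcd(d,q^n-1)=\gcd(N,q-1)$. Hence, as in \cite{WLHZ,BGQZ}, \emph{$b^{-1}x^d$ is a CPP if and only if $\gcd(N,q-1)=1$ and $g$ is a PP of $\F_q$}. The first condition holds in all cases of Theorem \ref{main}. Multiplying $b$ by an element of $\F_q^*$ only rescales $g$.

Since $g'(0)\ne0$, the polynomial $g(x)-t$ is separable. Let $A$ and $G$ be its Galois groups over $\F_q(t)$ and $K(t)$, and let $\Omega$ be its splitting field over $K(t)$. Let $A_0$ and $H$ be the stabilizers of a root in $A$ and $G$. Then $H$ is normal in $A_0$, and $A_0/H\cong A/G$ is cyclic. Let $\Delta\le A$ be a decomposition group over $t=0$ and $I\le G$ its inertia group, so that $\Delta/I$ is cyclic.

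\begin{proposition}\label{twotr}
The group $\Delta$ has two orbits, of lengths $1$ and $n$, and $I$ splits the second into $m$ orbits of length $k$. The group $A$ is $2$-transitive, and $g$ is exceptional if and only if $G$ is not $2$-transitive.
\end{proposition}
\begin{proof}
The orbits are read off from $g=xM^k$. Hence $A$ is $2$-transitive, that is, $(g(x)-g(y))/(x-y)$ is irreducible over $\F_q$. A separable $g$ is exceptional if and only if this quotient has no absolutely irreducible factor over $\F_q$ \cite{Co70,Z13}. Here this means that the quotient is reducible over $K$.
\end{proof}

We choose the root so that $\Delta\le A_0$.

\begin{proposition}\label{weil}
If $q\ge n^2(m-1)^2$ and $g$ is a PP of $\F_q$, then $g$ is exceptional.
\end{proposition}
\begin{proof}
As $g(b)=g(0)$, we have $m\ge2$. Suppose that the curve $(g(x)-g(y))/(x-y)=0$ is absolutely irreducible. In its function field put $z=M(y)/M(x)$. Then $x=z^ky$, so $z\ne1$ and the function field is $\F_q(y,z)$. If $M=\sum c_ix^i$, the relation $M(y)=zM(z^ky)$ gives
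$$\sum_{i=0}^m c_iy^i(1+z+\cdots+z^{ki})=0 .$$
The Newton polygon lies in the triangle with vertices $(0,0)$, $(m,0)$, $(m,n)$, which has $(n-2)(m-1)/2$ interior lattice points. By Baker's theorem \cite{Be}, this number bounds the genus. By the Hasse--Weil bound, the number of rational places is at least
$$q+1-(n-2)(m-1)\sqrt q\ \ge\ 1+2(m-1)\sqrt q\ >\ 2n .$$
Since $g$ is a PP, every rational place is a pole of $x$ or a zero of $x-y$. Both functions have degree at most $n$, a contradiction.
\end{proof}

It remains to prove, with no condition on $q$, that \emph{$g_b$ is exceptional if and only if $b$ is of one of the types {\rm A)--D)}}.

Since $A$ is primitive, $g$ is indecomposable over $\F_q$. By the theorem of Fried, Guralnick, and Saxl (\cite{FGS}; see \cite[Theorem 1.2]{GZ} and \cite{Z13}), an exceptional $g$ satisfies one of the following.
\begin{enumerate}[(F1)]
\item $N$ is an odd prime different from $p$, and $g$ is a Dickson polynomial $D_N(x,a)$, $a\in\F_q$, composed with linear polynomials over $\F_q$.
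\item $N=p^r$, and $G$ has a regular elementary abelian normal subgroup.
\item $p\in\{2,3\}$, $N=s(s-1)/2$ with $s=p^r$ and $r>1$ odd, and $\mathrm{PSL}_2(s)$ is a transitive normal subgroup of $G$.
\end{enumerate}

For $J\le G$ let $\ind J$ be $N$ minus the number of orbits of $J$. Let $I_c$ be an inertia group over $t=c$, and let $I_c^\nu$ be its ramification groups in the upper numbering. Put
$$\delta_c=\ind I_c+\int_0^\infty\ind I_c^\nu\,d\nu\quad(c\in K),\qquad
\delta_\infty=\int_0^\infty\ind I_\infty^\nu\,d\nu .$$
The different of $g$ has degree $\delta_c$ over $c\in K$ and degree $n+\delta_\infty$ over $\infty$; see \cite[Chapter VI]{Se}. So the Riemann--Hurwitz formula reads
\begin{equation}\label{RH}
\sum_{c\in K\cup\{\infty\}}\delta_c=n .
\end{equation}

We also need a known fact on semilinear maps; compare \cite{Jo}.

\begin{lemma}\label{semi}
Let $\phi$ be a semilinear bijection of an $\F_s$-space $V$ of dimension $e$.
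\begin{enumerate}[i)]
\item If $\langle\phi\rangle$ is transitive on $V\setminus\{0\}$, then $\phi$ is linear.
\item If $e\ge2$ and $\langle\phi\rangle$ is transitive on $\mathbb P(V)$, then $\phi$ is linear or $(s,e)=(8,2)$.
\end{enumerate}
In both cases, if $\phi$ is linear then $\F_s[\phi]$ is a field of order $|V|$.
\end{lemma}
\begin{proof}
Suppose that the field automorphism of $\phi$ has order $a>1$, and write $s=s_0^a$. The linear map $\phi^a$ commutes with $\phi$, so its minimal polynomial is defined over $\F_{s_0}$. Hence $\F_{s_0}[\phi^a]$ has at most $s_0^e$ elements, and $\phi$ has order at most $a(s_0^e-1)<s^e-1$. This proves i).

Likewise $\phi$ has order at most $a(s_0^e-1)/(s_0-1)$ on $\mathbb P(V)$. In case ii) this gives $\sum_{i=1}^{e-1}(s_0^{ai}-as_0^i)\le a-1$, which forces $e=s_0=2$ and $a\le3$. As $\mathrm{P\Gamma L}_2(s)$ acts faithfully on the projective line, $a$ divides $s+1$. So $s=8$. The last claim holds because $\phi$ acts irreducibly.
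\end{proof}

\section{CPPs of type A): Dickson polynomials}\label{sec:A}

In this section $N$ is a prime different from $p$. This is the case treated in \cite[Section 3]{BGQZ}. The parametrization below covers all characteristics at once.

\begin{theorem}\label{thA}
The polynomial $g_b$ is exceptional if and only if $b$ is of type {\rm A)}.
\end{theorem}
\begin{proof}
Let $u,w\in K$ be not both zero, with $u+w,\,uw\in\F_q$. The identity $D_N(y+a/y,a)=y^N+(a/y)^N$ gives
$$f:=D_N(x+u+w,uw)-D_N(u+w,uw)=\prod_{i\in\Z/N}(x-\rho_i),$$
where $\rho_i=(\zeta^i-1)u+(\zeta^{-i}-1)w$. By (F1) and the identity $D_N(cx,c^2a)=c^ND_N(x,a)$, every exceptional $g_b$ has this form. Recall that $f$ is exceptional if and only if $N\nmid q-1$ when $uw=0$, and $N\nmid q^2-1$ when $uw\ne0$. This condition holds in A1)--A3), and we assume it.

If $\rho_i=\rho_l$ with $i\ne l$, then $w=\zeta^{i+l}u$. So $uw\ne0$ and $w/u\in\mu_N\cap\F_{q^2}=\{1\}$. Thus the only coincidences are $\rho_i=\rho_{-i}$ when $u=w$, and then $u\in\F_q^*$. Moreover $\rho_i^q=\rho_{qi}$ if $u\in\F_q$, and $\rho_i^q=\rho_{-qi}$ otherwise. Now $f=g_{\rho_1}$ if and only if the $\rho_i$ with $i\ne0$ form a single Frobenius orbit. This gives exactly A1)--A3).
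\end{proof}

\section{Monodromy in degree $p^r$}\label{sec:affine}

In this section $N=p^r$ and $g$ is exceptional. By (F2), the primitive group $A$ has a non-trivial normal $p$-subgroup inside $G$. Hence $A=V\rtimes A_0$ and $G=V\rtimes H$, with $V\cong\F_p^r$. The group $A_0$ is transitive on $V\setminus\{0\}$, and $H$ is not. Let $Y=\Omega^V$, a Galois extension of $K(t)$ with group $H$. The idea of studying this field comes from \cite{GM,Mo}.

\begin{proposition}\label{affine}
We have $Y=K(z)$, and $\Omega$ is the compositum of the extensions $y^p-y=\psi$, where $\psi$ runs over an $H$-stable $\F_p$-space $U$ of order $N$. One of the following holds.
\begin{enumerate}[\rm(I)]
\item $H$ is cyclic of order $j<n$ prime to $p$, $t=z^j+t_0$, and $U\subset Kz$.
\item $N=s^2$ with $s>2$, the group $H$ consists of the maps $z\mapsto\eta z^{\pm1}$ with $\eta\in\mu_{s+1}$, the poles of $t$ are $z=0,\infty$, and $U=\{a(\lambda z+\lambda^s/z):\lambda\in\F_N\}$ for some $a\in K^*$.
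\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: the group $A_0$.} The commutator subgroup of $A_0$ lies in $H$, so it is intransitive on $V\setminus\{0\}$. In Hering's list of transitive linear groups \cite[Appendix 1]{Li}, this excludes the groups of types $\mathrm{SL}$, $\mathrm{Sp}$, $G_2$, $A_6$, $A_7$, and $\mathrm{SL}_2(13)$. The remaining cases are:
\begin{enumerate}[(a)]
\item $A_0\le\Gamma\mathrm L_1(N)$;
\item $r=2$ and $p\nmid|A_0|$;
\item $N=81$ and $\mathrm{SL}_2(5)\trianglelefteq A_0\le\Gamma\mathrm L_2(9)$, with $A_0$ modulo scalars contained in $S_5$;
\item $N=81$ and $A_0$ has an extraspecial normal subgroup $R$ of order $32$, with $A_0/R\le S_5$ acting faithfully on $R/Z(R)$.
\end{enumerate}
Since $p\nmid k$, the place $t=0$ is tame and $\Delta$ is metacyclic. In cases (c) and (d), $80$ divides $|\Delta|$ and $5$ is its largest prime factor, so $\Delta$ has a normal subgroup $P$ of order $5$. In case (d), $P$ has no non-trivial fixed point on $R/Z(R)$, so its normalizer has order at most $2\cdot20$. This excludes (d).

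In case (c) we claim that $5$ divides $|I|$. Otherwise $[P,\Delta]\le P\cap I=1$. The centralizer of $P$ in $\mathrm{GL}_4(3)$ is $\F_{81}^*$, so $\Delta$ is cyclic of order $80$. Then $S_5$ has an element of order at least $10$, which is false.

\emph{Step 2: an inequality.} In cases (a)--(c), a non-identity element of $G$ fixes at most $\Phi=p^{\lfloor r/2\rfloor}$ roots. If $\bar J$ is the image in $H$ of $J\le G$, the orbit-counting lemma gives
$$\ind J\ge(N-\Phi)(1-1/|\bar J|).$$
Define $\epsilon_c$ in the same way as $\delta_c$, with $1-1/|\bar J|$ in place of $\ind J$. The upper numbering passes to quotients, so $\epsilon_c$ depends only on $Y$. For finite $c$, the different of $Y$ over $c$ has degree $|H|\epsilon_c$.

We have $\delta_c\ge(N-\Phi)\epsilon_c$. The wild inertia group at $\infty$ is transitive on the roots, so this inequality is strict for $c=\infty$, and $\delta_\infty\ge1$. By \eqref{RH},
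\begin{equation}\label{budget}
\sum_{c\ne\infty}\epsilon_c\le\frac{N-2}{N-\Phi},\qquad
\epsilon:=\sum_c\epsilon_c<\frac{N-1}{N-\Phi}.
\end{equation}

We shall show that either $Y$ is tame with at most one finite branch point, or
\begin{equation}\label{dih}
Y\text{ is tame at }\infty\quad\text{and}\quad\sum_{c\ne\infty}\epsilon_c=1 .
\end{equation}
In the first case $Y=K(z)$ with $z^j=t-t_0$, and $H$ is cyclic. In case \eqref{dih}, let $l$ be the ramification index of $Y$ at $\infty$. The genus of $Y$ satisfies $2g_Y-2=-|H|/l$, so $Y$ is rational and $|H|=2l$. Put the two poles of $t$ at $z=0,\infty$. After scaling $z$, the group $H$ is the dihedral group of maps $z\mapsto\eta z^{\pm1}$, $\eta\in\mu_l$.

\emph{Step 3: $Y$ is tame.} Suppose that there are at least two finite branch points and that \eqref{dih} fails. Then $\sum_{c\ne\infty}\epsilon_c\ge7/6$. By \eqref{budget} we get $N-7\sqrt N+12\le0$, so $N\in\{9,11,13,16\}$. For $N=11,13$ we have $\Phi=1$. For $N=9$ and $N=16$, tameness makes the sum at least $5/4$ and $4/3$ respectively. Each case contradicts \eqref{budget}.

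\emph{Step 4: $Y$ is wild.} This cannot happen in case (b). In case (c), consider the subextension whose group is the image of $H$ in $S_5$. A wild inertia group there has order $3$ or $6$, so its positive upper break is at least $1/2$. A wild place therefore has $\epsilon_c\ge1/3$, while $\epsilon_0\ge4/5$ by Step 1. This contradicts $\epsilon<10/9$.

In case (a), put $C=H\cap\F_N^*$ and $Y_1=Y^C$. The extension $Y_1/K(t)$ is cyclic of degree dividing $r$, and it is wild wherever $Y$ is. So $p\mid r$. Also $C\ne1$, since otherwise $H$ would be cyclic and the irreducible group $A_0$ would have a non-trivial normal $p$-subgroup. As $H$ is intransitive, $N\neq4$. By \eqref{budget}, $\epsilon<5/4$, and $\epsilon<7/6$ unless $N=16$. By the Hasse--Arf theorem the upper breaks of $Y_1$ are integers. So the integral in $\epsilon_c$ is at least $1-1/p$ at every wild place.

Suppose that $Y$ is wild at $\infty$. A finite branch point $c$ would give $\epsilon\ge\frac12+\frac23$. Then $N=16$, and the index at $c$ is $3$. Elements of order $3$ fix just one root, so $\delta_c\ge10$ and $\delta_\infty>6$, contrary to \eqref{RH}. Thus $Y$ is ramified only over $\infty$, and $Y_1/K(t)$ is a totally ramified $p$-extension. Now $Y/Y_1$ is non-trivial, tame, and branched over at most one point, so $Y_1$ is not rational. If $Y_1$ has degree $p$, its break is therefore at least $2$, and at least $3$ for $p=2$. This gives $\epsilon_\infty\ge4/3$. If its degree is larger, it has at least two breaks, and $\epsilon_\infty\ge(1-p^{-2})+(1-p^{-1})\ge5/4$. Both are impossible.

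So $Y$ is tame at $\infty$ and wild at a finite place $c$, of index $e$ say. From $(1-1/e)+(1-1/p)\le\epsilon_c<5/4$ we get $p=e=2$. It follows that $\epsilon_c=1$ and that there is no other finite branch point. This is \eqref{dih}.

\emph{Step 5: the action of $H$.} A non-trivial normal subgroup of $A_0$ fixes no non-zero vector. If $H$ is cyclic of order $j$, it is therefore semiregular on $V\setminus\{0\}$. Hence $j<n$, and we may take $\Phi=1$. So if $Y$ is tame with at most one finite branch point, \eqref{RH} gives $\delta_\infty\le n/j$.

Now assume \eqref{dih}. Some reflection in $H$ fixes a non-zero vector. This is clear for $p=2$. For odd $p$ there are two finite branch points, and otherwise each would have $\delta_c\ge n/2$. As $H\trianglelefteq A_0$, every vector is fixed by a non-identity element of $H$. But $V$ is not a union of $p$ or fewer proper subspaces, and $p\nmid l$. So $l\ge3$.

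The rotation subgroup $\mu_l$ is then characteristic in $H$, hence semiregular. The eigenvalues of a generator on $V\otimes K$ are primitive $l$-th roots of unity. Each reflection interchanges the eigenspaces in pairs, so it fixes $s=\sqrt N$ vectors of $V$. The fixed spaces of the $l$ reflections partition $V\setminus\{0\}$, whence $l=s+1$. Since $H$ is intransitive, $s>2$. Finally, \eqref{RH} and \eqref{dih} give $\delta_\infty\le n-(N-s)=n/l$.

\emph{Step 6: the extension $\Omega/Y$.} If $I_c\cap V\ne1$ for a finite $c$, then every point over $c$ is wildly ramified under $g$, and $\delta_c\ge N$. So $\Omega/Y$ is ramified only at the poles of $t$. At such a pole the wild inertia group is transitive and lies in $V$, so it equals $V$. Thus the $n$ non-trivial characters of $V$ have Swan conductor at least $1$ there. The sum of these conductors is $j\delta_\infty$ or $l\delta_\infty$, which is at most $n$. So they all equal $1$.

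By Artin--Schreier theory, $\Omega$ corresponds to an $H$-stable space $U$, dual to $V$, inside $Kz$ or $Kz+Kz^{-1}$ respectively. In the second case the reflection $z\mapsto1/z$ fixes some $a(z+1/z)\in U$ with $a\neq 0$. Its images under $\mu_{s+1}$ span the space in (II), because $\eta^{-1}=\eta^s$ for $\eta\in\mu_{s+1}$ and $\F_p(\mu_{s+1})=\F_N$.
\end{proof}

\section{CPPs of type B): sublinearized polynomials}\label{sec:B}

In this section $N=p^r$. Let $p\nmid j$, and let $V\subset K$ be an additive group of order $N$ that is stable under $\mu_j$. There is a monic polynomial $S=S_{V,j}$ with $S(y^j)=\prod_{v\in V}(y+v)^j$, and
\begin{equation}\label{S}
S(x)-S(y^j)=\prod_{v\in V}\bigl(x-(y+v)^j\bigr).
\end{equation}
Grouping the factors by $\mu_j$-orbits shows that the geometric monodromy group of $S$ is not $2$-transitive when $j<n$.

\begin{theorem}\label{thB}
If $b$ is of type {\rm B)}, then $g_b$ is exceptional. If $g_b$ is exceptional and case {\rm(I)} of Proposition {\rm\ref{affine}} holds, then $b$ is of type {\rm B)}.
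\end{theorem}
\begin{proof}
We begin with a computation for B3). Let $q$ be a power of $2$ but not of $8$, and let $\beta\in\F_8$. Let $\phi_\beta$ be the $q$-semilinear map of $\F_8^2$ with $e_1\mapsto e_2\mapsto e_1+\beta e_2$. The linear map $\phi_\beta^3$ has determinant $1$ and trace
$$\beta+\beta^2+\beta^4+\beta^7\in\F_2 .$$
If the trace is $0$, then $\phi_\beta^3$ has an eigenvector. If it is $1$, then $\phi_\beta^3$ has order $3$ and no eigenvector. Hence $\phi_\beta$ is a $9$-cycle on $\mathbb P^1(\F_8)$ if and only if $\beta^3+\beta+1=0$.

Let $b$ be of type B). By Proposition \ref{twotr}, it suffices to show that $g_b$ is equivalent to some $S_{V,j}$ with $j<n$.
\begin{itemize}
\item In case B1), take $V=\F_Nv$ with $v^k=b$. Then $g_b=x(x^m-b^m)^k=S_{V,k}$.
\item In case B2), let $V$ be the $\F_s$-span of the conjugates of $u$. Then $V\cong\F_s[T]/(\pi)$, and the Frobenius map is an $n$-cycle on $V\setminus\{0\}$. In particular $u\notin\F_q$, so $b\ne0$. By \eqref{S}, $g_b$ is $S(x)$ or $S(x+1)-S(1)$.
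\item In case B3), the $\F_8$-linear map $e_1\mapsto u$, $e_2\mapsto u^q$ intertwines $\phi_\beta$ with the Frobenius map. Its kernel is proper and $\phi_\beta$-stable, hence zero. If $V$ is its image, the nine elements $v^7\ne0$ are conjugate, and $g_b=S_{V,7}$.
\end{itemize}

Conversely, assume (I). The different of $\Omega/Y$ has degree $2n$, so $\Omega$ is rational. The group $G$ fixes the unique pole of $t$. So we may write $\Omega=K(y)$, with $V\subset K$ acting by translations and $H=\mu_j$ by multiplications. The root $x$ and the function $y^j$ generate $\Omega^H$ and have the same pole. After scaling $y$ we get $g(x)=S(x-x_0)+t_0$, with $S=S_{V,j}$.

If $j=1$, the roots of $g$ form the group $V$. The Frobenius map is an $\F_p$-linear $n$-cycle on $V\setminus\{0\}$, and we get B2) with $s=p$.

Let $j>1$. Then $t_0$ is the only finite branch point and $x_0$ is the only simple root of $g-t_0$. So $t_0,x_0\in\F_q$ and $S\in\F_q[x]$. After multiplying $b$ by an element of $\F_q^*$, we may assume that $x_0\in\{0,-1\}$. The set $V=\{v:S(v^j)=0\}$ is a vector space over $\F_s=\F_p(\mu_j)$, on which $\phi:v\mapsto v^q$ acts semilinearly. The map $\phi$ is linear if and only if $\F_s\subseteq\F_q$.

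Suppose that $x_0=-1$. The roots of $g$ are the $(1+v)^j-1$. They are distinct, since $0$ is a simple root different from $x_0$ and so $t_0\ne0$. Hence $\phi$ is an $n$-cycle on $V\setminus\{0\}$, and Lemma \ref{semi} gives B2).

Suppose that $x_0=0$. Then $b=v^j$ with $v\in V$, and $\langle\phi\rangle$ is transitive on $(V\setminus\{0\})/\mu_j$. If $\dim V=1$, then $M=x^m-b^m$ with $m=n/j>1$, which is B1). Otherwise Lemma \ref{semi} leaves two cases.
\begin{itemize}
\item The map $\phi$ is linear. Then $\F_s[\phi]\cong\F_N$, and $\phi$ generates $\F_N^*/\mu_j$. Choose $\eta\in\mu_j$ such that $\eta\phi$ generates $\F_N^*$, and choose $\theta$ with $\theta^{q-1}=\eta$. Then $\theta^j\in\F_q^*$, and the Frobenius map acts on $\theta V$ as $\eta\phi$. This is B2) with $u=\theta v$.
\item We have $s=8$, $\dim V=2$, and $\F_8\not\subseteq\F_q$. Then $j=7$ and $v^{q^2}=\beta v^q+av$, with $\beta\in\F_8$ and $a\in\F_8^*$. Replacing $v$ by $\lambda v$, $\lambda\in\F_8^*$, preserves $b$ and multiplies $a$ by $\lambda^{q^2-1}$. So we may take $a=1$. The computation above gives B3).\qedhere
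\end{itemize}
\end{proof}

\section{CPPs of type C): degree $28$}\label{sec:C}

In this section $p\in\{2,3\}$ and $N=s(s-1)/2$, where $s=p^r$ with $r>1$ odd.

\begin{theorem}\label{thC}
The polynomial $g_b$ is exceptional if and only if $b$ is of type {\rm C)}.
\end{theorem}
\begin{proof}
The polynomial $g_0=x(x^3+x+1)^9$ is exceptional over $\F_{2^i}$ whenever $3\nmid i$; see \cite{Mu,CM}. This proves sufficiency.

Let $g$ be exceptional. By (F3), the $2$-transitive group $A$ has socle $\mathrm{PSL}_2(s)$, so $A\le\mathrm{P\Gamma L}_2(s)$. Hence
$$(s+1)(s-2)/2=n\le|A_0|\le2r(s+1),$$
which forces $s=8$. Thus $A=\mathrm{P\Gamma L}_2(8)$, $G=\mathrm{PSL}_2(8)$, and $H$ is dihedral of order $18$.

The group $\Delta$ contains a Sylow $3$-subgroup $P$ of $A$, which is non-abelian of order $27$. As $P/(P\cap I)$ is cyclic, $|P\cap I|\ge9$. As $I\le H$ has a normal Sylow $2$-subgroup, it is cyclic of order $9$. So $k=9$ and $\delta_0=24$.

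The transitive group $I_\infty$ has a normal Sylow $2$-subgroup, so it is a Borel subgroup, of order $56$. Its wild part is a minimal normal subgroup with seven orbits. If $a$ is its break in the lower numbering, then $\delta_\infty=21a/7$. By \eqref{RH}, $a=1$ and there is no other branch point. The genus of $\Omega$ therefore satisfies
$$2g_\Omega-2=504\left(-2+\tfrac89+\tfrac{62}{56}\right)=-2 .$$

The subgroups of $\mathrm{PGL}_2(K)$ isomorphic to $\mathrm{PSL}_2(8)$ are conjugate, and so are the subgroups of order $18$ in $G$. So $g$ is unique up to M\"obius transformations over $K$. The same argument applies to $g_0$. The transformations relating $g$ to $g_0$ preserve the wild branch point, the tame branch point, the pole, and the simple zero. Hence $M=x^3+c^2x+c^3$ for some $c\in K^*$. Then $c\in\F_q^*$, and $M$ is irreducible only if $q$ is not a power of $8$.
\end{proof}

\section{CPPs of type D): dihedral point stabilizer}\label{sec:D}

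In this section $N=s^2$, where $s>2$ is a power of $p$. For $c\in K^*$ consider the plane curve
$$z_1z_2=c,\qquad\text{where}\quad z_1=y_1^s-y_2,\quad z_2=y_2^s-y_1 .$$
It is the cover $y_2^N-y_2=z_1+(c/z_1)^s$ of the punctured $z_1$-line, and this cover is totally ramified at $z_1=\infty$. So the curve is irreducible. Let $\Omega_c$ be its function field. The group $\F_N$ acts on $\Omega_c$ by $(y_1,y_2)\mapsto(y_1+v,y_2+v^s)$, with fixed field $K(z_1)$. It is normalized by the dihedral group $H_c$ generated by the interchange of $y_1,y_2$ and the maps $(y_1,y_2)\mapsto(\eta y_1,\eta^{-1}y_2)$, $\eta\in\mu_{s+1}$.

At the two places at infinity, $(y_1,y_2)$ has pole orders $(s,1)$ and $(1,s)$. So $y_1y_2$ has degree $2(s+1)$, and it generates the fixed field of $H_c$. The fixed field of $\F_N\rtimes H_c$ is generated by $z_1^{s+1}+z_2^{s+1}$. This function has no other poles, so it is a polynomial of degree $N$ in $y_1y_2$. If $F_c$ is that polynomial made monic, then on the curve
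\begin{equation}\label{F}
F_c(x)-F_c(y_1y_2)=\prod_{v\in\F_N}\bigl(x-(y_1+v)(y_2+v^s)\bigr).
\end{equation}
The action of $H_c$ on the labels $v$ preserves $v^{s+1}$. As $s>2$, the geometric monodromy group of $F_c$ is not $2$-transitive.

\begin{theorem}\label{thD}
If $b$ is of type {\rm D)}, then $g_b$ is exceptional. If $g_b$ is exceptional and case {\rm(II)} of Proposition {\rm\ref{affine}} holds, then $b$ is of type {\rm D)}.
\end{theorem}
\begin{proof}
Let $b=u+w$ be of type D), and let $\omega,\omega^s$ be the roots of $\pi$. Then $w^{q^i}=w\omega^{(s+1)i}$. The sequence $u^{q^i}$ satisfies the linear recurrence with characteristic polynomial $\pi$. So $b\ne0$, and $u^{q^i}=w(\eta_2\omega^i+\eta_1\omega^{si})$ for some $\eta_1,\eta_2\in K$. Thus the roots of $g_b$, with multiplicity, are
$$w\bigl((\eta_1+v)(\eta_2+v^s)-\eta_1\eta_2\bigr),\qquad v\in\F_N .$$
Put $c=(\eta_1^s-\eta_2)(\eta_2^s-\eta_1)$. If $c\ne0$, then $g_b$ is equivalent to $F_c$ by \eqref{F}. If $c=0$, the product $(\eta_1+v)(\eta_2+v^s)$ is $(\eta_1+v)^{s+1}$ or $(\eta_2+v^s)^{s+1}$. Then $g_b$ is equivalent to $S_{\F_N,s+1}$ by \eqref{S}, and $s+1<n$. In both cases $g_b$ is exceptional by Proposition \ref{twotr}.

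Conversely, assume (II). Put $z_1=az$, $z_2=a/z$, and $c=a^2$. The subextensions of degree $p$ in $\Omega_c/K(z)$ are given by $y^p-y=\lambda(z_1+z_2^s)$, or equivalently by $y^p-y=\lambda z_1+\lambda^sz_2$, with $\lambda\in\F_N^*$. Hence $\Omega=\Omega_c$, $V=\F_N$, and $G=V\rtimes H_c$.

Every complement of $V$ in $G$ is the normalizer of a complement of $V$ in $V\rtimes\mu_{s+1}$. The latter are conjugate by the Schur--Zassenhaus theorem. So we may assume that $H=H_c$, and then $x=\kappa y_1y_2+x_0$ with $\kappa\neq0$. Evaluate the conjugates of $x$ at a place over $x=0$. This shows that the roots of $g$ have the form
$$\rho(v)=\kappa v^{s+1}+\alpha v+\alpha'v^s,\qquad v\in\F_N .$$

The group $I$ is trivial or generated by a reflection, so it fixes more than one root. By Proposition \ref{twotr}, $k=1$. The Frobenius element $\phi\in A_0$ of our place therefore satisfies $\rho(v)^q=\rho(\phi v)$ and is an $n$-cycle on $\F_N^*$. It normalizes $\mu_{s+1}$, which spans $\F_N$, so it is $\F_N$-semilinear. By Lemma \ref{semi}, it is multiplication by a generator $\omega$ of $\F_N^*$.

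The identity $\rho(v)^q=\rho(\omega v)$ is a linear relation among characters of $\F_N^*$. The characters $v^{s+1}$ and $v^{(s+1)q}$ are not injective, while the other four are. By the independence of characters, $v^{(s+1)q}=v^{s+1}$ for all $v$, and $\kappa^q=\omega^{s+1}\kappa$. In particular $\F_s\subseteq\F_q$. Write $b=\rho(v)=u+w$ with $w=\kappa v^{s+1}$. Then $w^{q-1}=\omega^{s+1}$ and $u^{q^i}=\alpha v\omega^i+\alpha'v^s\omega^{si}$. So $b$ is of type D), with $\pi=(T-\omega)(T-\omega^s)$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Smaller fields}\label{sec:small}

\subsection{CPPs outside the list}

\begin{proposition}
Let $Q>2$ be a prime with $Q\equiv2\pmod{35}$. Put $n=2(Q+1)$ and $q=Q^2=(n-2)^2/4$. Then $d$ is a CPP exponent over $\F_{q^n}$, although none of the cases {\rm A)--D)} occurs.
\end{proposition}
\begin{proof}
The number $N=2Q+3$ is an odd proper multiple of $7$ and is coprime to $q(q-1)$. So none of A)--D) occurs, and it suffices to find $b$ such that $g_b$ is a PP.

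Let $\zeta$ be a primitive fifth root of unity and $\alpha=\zeta+\zeta^{-1}\in\F_q\setminus\F_Q$. For $u\ne w$ with $u+w,\,uw\in\F_Q$, the element $\theta=(\zeta-1)u+(\zeta^{-1}-1)w$ is of type A1) or A2) over $\F_Q$. So it has degree $4$, and $x\prod_{i=0}^3(x-\theta^{Q^i})$ permutes $\F_Q$. We have
$$\theta^{q+1}=(2-\alpha)\bigl((u+w)^2-(2+\alpha)uw\bigr).$$
These values meet every coset of $\F_Q^*$ in $\F_q^*$, except the one that corresponds to $u=w$. The group $\F_q^*/\F_Q^*$ has at least two generators. So we can choose $\theta$ such that $\theta^{(q^2-1)/(Q+1)}$ has order $Q+1$.

By Kummer theory, a root $b$ of $x^{Q+1}-\theta$ has degree $Q+1$ over $\F_{q^2}$, hence degree $n$ over $\F_q$. Thus $g_b=xh(x^{Q+1})$ with $h=(x-\theta)(x-\theta^q)$. On $\F_Q$ we have $xh(x)^{Q+1}=x\prod_{i=0}^3(x-\theta^{Q^i})$. By \eqref{crit}, $g_b$ permutes $\F_q$.
\end{proof}

\subsection{Prime fields}

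For $f\in\F_p[x]$ of degree $N$, let $\Lambda(f)$ be the least common multiple of $N$ and of the multiplicities of the roots of all polynomials $f-c$, $c\in K$. If $p>N$ and $f'$ is squarefree, then $\Lambda(f)\le2N$. The next result does not use the Hasse--Weil bound. It combines the expansion at infinity used by Schur \cite{Sc} with a Wronskian estimate in the style of St\"ohr and Voloch \cite{SV}.

\begin{theorem}\label{prime}
Let $f$ be a PP of $\F_p$ of degree $N\ge3$ whose geometric monodromy group $G$ is $2$-transitive. Then $p<\Lambda(f)N^2/2$.
\end{theorem}
\begin{proof}
Write $\Lambda=\Lambda(f)$ and suppose that $p\ge\Lambda N^2/2$. Then $p\ge N^3/2>N$. So $p\nmid|G|$, and the splitting field $\Omega$ of $f(x)-t$ over $K(t)$ is tame, with ramification indices dividing $\Lambda$. We may assume that $f$ is monic, that $f(0)=0$, and that the roots $x_1,\ldots,x_N$ of $f(x)-t$ have sum $0$.

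Let $\partial=d/dt$ and $\mathbf x=(x_1,\ldots,x_N)$. Let $W\subset\Omega^N$ be the span of all the vectors $\partial^i\mathbf x$, and let $\rho\le N-1$ be its dimension. Then
$$\mathbf w=\mathbf x\wedge\partial\mathbf x\wedge\cdots\wedge\partial^{\rho-1}\mathbf x\ne0 .$$
Let $v_c$ be the least valuation of a coordinate of $\mathbf w$ at a place over $c$, where $t-c$, or $1/t$ if $c=\infty$, has valuation $1$. It does not depend on the place, and it is unchanged by a constant change of basis. Put $h=-\sum_cv_c$. Then $\Lambda h\in\Z$, and $|G|h$ is the degree of the pullback of $\mathcal O(1)$ under the Pl\"ucker map of $W$.

For finite $c$, diagonalize the inertia group. Then $N-\delta_c$ coordinates of $\mathbf x$ lie in $K[[t-c]]$, where $\delta_c=N-|f^{-1}(c)|$, and the others have positive valuation. So $v_c\ge-(\rho-1)\delta_c$, and $\sum_{c\ne\infty}\delta_c=N-1$. At $\infty$ the entries of $\partial^i\mathbf x$ have valuation at least $i-1/N$. Hence
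\begin{equation}\label{height}
0\le h\le(\rho-1)(N-1)-\binom\rho2+\frac\rho N\le\binom{N-1}2+\frac{N-1}N<\frac{N^2}2 .
\end{equation}

The space $W$ is stable under $\partial$. So $\partial$ kills its reduced echelon basis, and the entries of that basis are $p$-th powers. Thus $p$ divides $|G|h$, and hence $\Lambda h$. By \eqref{height}, $h=0$. This means that $W$ is defined over $K$, and so it is stable under $G$ acting by permutations. As $G$ is $2$-transitive of order prime to $p$, the hyperplane of vectors with sum $0$ is irreducible. Therefore $W$ is this hyperplane, and $\rho=N-1$.

Since $f$ permutes $\F_p$, we have $\prod_{a\in\F_p}(t-f(a))=t^p-t$. This can be rewritten as
$$\prod_{i=1}^N(1-x_i^{1-p})=1-t^{1-p}.$$
Let $z^N=t$, and number the roots so that $x_i=\zeta^iz+O(z^{-1})$ in $K((1/z))$, where $\zeta$ has order $N$. The identity gives $\sum_ix_i^{1-p}=O(z^{2-2p})$. Since $x_i^{-p}=\zeta^{-ip}z^{-p}(1+O(z^{-2p}))$, it follows that
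$$\sum_i\zeta^{-ip}x_i=O(z^{2-p}).$$
Use the sums $\sum_i\zeta^{-ia}x_i$, $1\le a\le N-1$, as coordinates on $W$. The one with $a\equiv p\pmod N$ is $O(z^{2-p})$ instead of $O(z)$. This lowers the upper bound in \eqref{height} by $(p-1)/N$. Hence $p\le N\binom{N-1}2+N<N^3/2$, a contradiction.
\end{proof}

Using Theorem \ref{prime} in place of Proposition \ref{weil}, we obtain the following.

\begin{corollary}
If $q$ is prime, Theorem {\rm\ref{main}} also holds under the condition $q\ge\Lambda(g_b)(n+1)^2/2$. In particular, it holds when $q\ge(n+1)^3$ and $g_b'$ is squarefree.
\end{corollary}

We do not know whether $\Lambda(f)$ can be replaced by a constant multiple of $N$ in Theorem \ref{prime}.

\end{document}
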